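# Exact phase boundaries and a vortex-lattice regime in population-imbalanced Rashba condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ground states of a two-component Bose-Einstein condensate with Rashba coupling and population imbalance in two dimensions. The Ginzburg-Landau energy is minimized over all fields, with no variational ansatz. We locate the boundary of the polarized phase exactly in a range that extends into the immiscible regime, and show that the transition is continuous there. The plane wave remains the exact ground state strictly beyond the miscibility threshold if and only if $g_{11}n_1^2\ne g_{22}n_2^2$. We obtain its boundary with the stripe phase at weak coupling for any imbalance, and at small imbalance for any coupling. In the latter limit the usual standing-wave ansatz is wrong at leading order. Finally, whenever $g_{11}/g_{22}<8/11$, there is a parameter window in which a square vortex-antivortex lattice has lower energy than every one-dimensional state. The polarized, plane-wave and stripe phases therefore do not exhaust the phase diagram.

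## I. Introduction

Synthetic spin-orbit coupling allows cold bosons to condense at finite momentum [1]. For Rashba coupling the single-particle minima form a ring, so that the interactions select the ground state. Any superposition of states on the ring is a competitor, which makes it difficult to establish that a given candidate is optimal.

Wang, Gao, Jian and Zhai [2] identified the plane-wave and stripe phases by numerical and variational minimization. They reported that moderate Zeeman fields or unequal intra-component couplings only shift the boundary between the two. Variational phase diagrams containing a zero-momentum phase were obtained for Raman [3] and Rashba [4] coupling. Higher harmonics of Raman stripes were treated perturbatively in Ref. [5], and a one-dimensional stripe model was analyzed rigorously in Ref. [6]. Two-dimensional lattices have been found with harmonic traps [7] and with dipolar forces [8].

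Galteland and Sudbø [9] considered the imbalanced Rashba condensate. By comparing a plane wave with a standing wave, and by Monte-Carlo simulations, they found three phases: plane wave (I), polarized (II) and stripe (III). They argued that the I–II transition is of first order. Comparing trial states gives only upper bounds on the energy, and we know of no published lower bounds over all two-dimensional fields that locate these boundaries in the immiscible regime.

In this paper we prove such bounds. They show that the I–II transition is continuous along an explicit part of the line, they determine and correct the I–III boundary in two limits, and they reveal a fourth regime. We treat the continuum functional at zero temperature. The thermal transitions of Ref. [9] are not addressed.

Section II defines the model, and Sec. III collects the elementary mean-field bounds. Section IV contains the estimates on which the results of Sec. V rest. We conclude in Sec. VI, and the Appendix gives a lower bound for one-dimensional fields.

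## II. Model

### A. Ginzburg-Landau model

Let $D=\partial_x-i\partial_y$, $\bar D=\partial_x+i\partial_y$ and $u_i=|\psi_i|^2$. For periodic fields, $\langle\cdot\rangle$ denotes the cell average and $\|f\|^2=\langle|f|^2\rangle$. Note that $\|Df\|=\|\bar Df\|=\|\nabla f\|$. After an integration by parts, the energy density of Ref. [9] is

$$E=\Big\langle \tfrac12|\nabla\psi_1|^2+\tfrac12|\nabla\psi_2|^2-2\kappa\,\mathrm{Re}\,\bar\psi_1D\psi_2+V\Big\rangle, \tag{1}$$

$$V=-\alpha_1u_1-\alpha_2u_2+Q,\qquad Q=g_{11}u_1^2+2g_{12}u_1u_2+g_{22}u_2^2 .$$

We take $\kappa,g_{11},g_{22}>0$ and $g_{12}\ge0$. Reference [9] writes $\alpha_{1,2}=\alpha(1\mp\Delta)$, $g_{11,22}=g(1\mp\gamma)$ and $g_{12}=\lambda g$.

Let $E_*$ be the infimum of $E$ over periodic $H^1$ fields, with cells of arbitrary size and shape. A *ground state* is a field attaining $E_*$. For each cell, the direct method gives a smooth minimizer that solves the Gross-Pitaevskii equations. It is enough to prove lower bounds for these *cell minimizers*, provided the constants do not depend on the cell.

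### B. Rescaled formulation

For any $n_1,n_2>0$, put

$$n=n_1+n_2,\qquad \varepsilon=n_1/n_2,\qquad q=2\kappa\sqrt{\varepsilon}/(1+\varepsilon).$$

Write $\psi_2=\sqrt{n_2}\,\phi(q\mathbf r)$ and $\psi_1=\sqrt{n_1}\,v(q\mathbf r)$, and define

$$R_1=D\phi-v,\qquad R_2=\bar Dv+\phi .$$

Expanding the squares verifies that

$$E=\frac{q^2n_2}{2}\big(\|R_1\|^2+\varepsilon\|R_2\|^2\big)+\Big\langle V-\frac{q^2}{2\varepsilon}u_1-\frac{\varepsilon q^2}{2}u_2\Big\rangle . \tag{2}$$

### C. Observables

We use $z=(\phi,v)$, the densities $\rho=|\phi|^2$ and $\sigma=|v|^2$, and

$$T=\rho+\sigma,\qquad d=\rho-\sigma,\qquad s=\phi\bar v,\qquad w=\mathrm{Re}(\bar vR_1+\bar\phi R_2).$$

We also set $R^2=\|R_1\|^2+\|R_2\|^2$. The product rule gives

$$\mathrm{Re}\,Ds=w-d. \tag{3}$$

## III. Mean-field theory

The plane wave $\phi=e^{ix}$, $v=ie^{ix}$ has energy $f_0=V(n_1,n_2)-2\kappa^2n_1n_2/n$. It is stationary when

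$$\alpha_1=2g_{11}n_1+2g_{12}n_2-\frac{2\kappa^2n_2^2}{n^2},\qquad \alpha_2=2g_{22}n_2+2g_{12}n_1-\frac{2\kappa^2n_1^2}{n^2}. \tag{4}$$

We may thus use $n_1,n_2$ as parameters in place of $\alpha_1,\alpha_2$. With $a=\rho-1$ and $b=\sigma-1$, Eq. (2) becomes

$$\mathcal E\equiv\frac{2(E-f_0)}{q^2n_2}=\|R_1\|^2+\varepsilon\|R_2\|^2+G\langle P\rangle,\qquad P=a^2+\beta ab+\nu b^2, \tag{5}$$

where

$$G=\frac{2g_{22}n_2}{q^2},\qquad \beta=\frac{2g_{12}n_1}{g_{22}n_2},\qquad \nu=\frac{g_{11}n_1^2}{g_{22}n_2^2}.$$

Since $\mathcal E$ is affine in $\beta$, the plane wave is a ground state precisely on an interval $0\le\beta\le\beta_c$.

For $\beta<\beta_c$ there are no other ground states, up to symmetry. Indeed, $\mathcal E$ is then a convex combination of its nonnegative values at $\beta=0$ and $\beta=\beta_c$. Hence $\mathcal E=0$ forces $R=a=b=0$. This gives $|\phi|=1$ and $\nabla^2\phi=-\phi$, so the phase of $\phi$ is harmonic with unit gradient, and therefore linear.

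Two bounds on $\beta_c$ are elementary. In the miscible range $g_{12}^2\le g_{11}g_{22}$, which is $\beta\le2\sqrt\nu$, we have $P\ge0$. On the other hand, the stripe $z=\sqrt{2m_0}\,(\cos x,-\sin x)$ has $R=0$ and

$$\langle P\rangle=\tfrac12(3+3\nu+\beta)m_0^2+(1+\beta+\nu)(1-2m_0). \tag{6}$$

With $\theta=\beta/(1+\nu)$, the minimum of Eq. (6) over $m_0$ is $-(1+\nu)(\theta^2-1)/(\theta+3)$. Therefore

$$2\sqrt\nu\le\beta_c\le1+\nu .$$

## IV. Details of the energy estimates

In this section $\varepsilon$ and $\nu$ lie in a compact subset of $(0,\infty)$, while $\beta$ and $G$ are bounded above. Constants never depend on the cell. We put $M=\|z\|_\infty^2+\|\nabla z\|_\infty^2$.

**Lemma 1.** *Cell minimizers of Eq. (5) satisfy $M\le CG^{-1/2}$.*

*Proof.* The field equation is $Lz+GN(z)=0$. Here $L\ge0$ is the constant-coefficient operator of the first two terms in Eq. (5), with principal part $-\mathrm{diag}(1,\varepsilon)\nabla^2$. The nonlinearity obeys

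$$\mathrm{Re}\,\bar z\cdot N\ge C^{-1}|z|^4-C,\qquad |N|\le C(|z|+|z|^3).$$

Let $\chi=\exp(-\sqrt G|\mathbf r-\mathbf r_0|)$. The standard localization formula gives, on $\mathbb R^2$,

$$\mathrm{Re}\!\int\chi^2\bar z\cdot Lz=\int\overline{\chi z}\cdot L(\chi z)-\int|\nabla\chi|^2(\rho+\varepsilon\sigma)\ge-CG\int\chi^2|z|^2 .$$

Hence $\int\chi^2|z|^4\le C\int\chi^2\le C'/G$. So $y=G^{1/4}z$ is bounded in $L^4$ on every disc of radius 2, and $|Ly|\le C(|y|+|y|^3)$. Interior elliptic estimates bound $y$ in $W^{2,4/3}\subset L^\infty$, and then in $W^{2,4}\subset C^1$. ∎

**Lemma 2.** *Let $0<\eta<1$, and let $f^>$ be the part of $f$ with wave numbers $|k|>2+\eta$. For $f=\rho,\sigma,s$,*

$$\|f^>\|^2+\|\nabla f^>\|^2\le C_\eta MR^2 . \tag{7}$$

*Proof.* We have

$$(\nabla^2+1)\phi=\bar DR_1+R_2,\qquad (\nabla^2+1)v=DR_2-R_1 .$$

Write $z=z_0+z_1$, where $z_0$ is obtained with a smooth Fourier multiplier equal to 1 for $|k|\le1+\eta/4$ and to 0 for $|k|\ge1+\eta/2$. The two equations give $\|z_1\|_{H^1}\le C_\eta R$. The multiplier has an integrable kernel, so $\|z_0\|_{W^{1,\infty}}\le C_\eta\sqrt M$. The bilinear $f(z_0)$ has no modes beyond $2+\eta$. The difference $f(z)-f(z_0)$ is a sum of products of $z_1$ with $z$ or $z_0$, which gives Eq. (7). ∎

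The next lemma is the main tool. It shows that the two densities cannot be modulated independently at low kinetic cost.

**Lemma 3.** *Let $a=\rho-m_0$, $b=\sigma-m_0$ and $t=a+b$, for any constant $m_0$. Then*

$$\langle ad\rangle=\tfrac12\|\nabla a\|^2-\mathrm{Re}\langle\phi\bar R_1Da\rangle+\langle aw\rangle, \tag{8}$$

$$-\langle bd\rangle=\tfrac12\|\nabla b\|^2-\mathrm{Re}\langle\bar vR_2Db\rangle-\langle bw\rangle . \tag{9}$$

*Moreover,*

$$\langle at\rangle\ge-C\eta\|a\|^2-C_\eta MR^2,\qquad \langle bt\rangle\ge-C\eta\|b\|^2-C_\eta MR^2, \tag{10}$$

$$\|d\|\le(2+\eta)\langle\rho\sigma\rangle^{1/2}+C_\eta\sqrt M\,R . \tag{11}$$

*Proof.* Equation (3) gives $\langle ad\rangle=\langle aw\rangle+\mathrm{Re}\langle sDa\rangle$. Insert $s=\phi\overline{D\phi}-\phi\bar R_1$, and let $\mathbf j=\mathrm{Im}\,\bar\phi\nabla\phi$. Then $\mathrm{Re}(\phi\overline{D\phi}\,D\rho)$ equals $\frac12|\nabla\rho|^2$ plus a multiple of $\nabla\rho\times\mathbf j$. The last quantity has zero mean, because

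$$\nabla\rho\times\mathbf j=\rho\,\mathrm{curl}\,\mathbf j=\tfrac12\mathrm{curl}(\rho\mathbf j).$$

This proves Eq. (8). Equation (9) follows in the same way from $s=\bar vR_2-\bar v\bar Dv$.

By Lemma 2, $\|\nabla a\|^2\le(2+\eta)^2\|a\|^2+C_\eta MR^2$. The last two terms of Eq. (8) are then at most $\eta\|a\|^2+C_\eta MR^2$ in modulus. Since $at=2a^2-ad$, we obtain the first inequality in Eq. (10). The second uses $bt=2b^2+bd$ and Eq. (9). Equation (11) follows from Eq. (3), Lemma 2 and $|s|^2=\rho\sigma$. ∎

## V. Results

### A. Boundary of the polarized phase

For $\alpha_2>0$, the polarized state has $\psi_1=0$ and $u_2=n_p\equiv\alpha_2/2g_{22}$. We denote its energy by $E_p$. Let $g_*$ be the minimum of $Q$ on $u_i\ge0$, $u_1+u_2=1$, and define

$$m=2g_{12}n_p-\alpha_1,\qquad c=\frac{g_{12}^2}{g_{22}}-g_{11},\qquad c_0=\frac{4\kappa^2g_*}{9(\kappa^2+\max_i\alpha_i)} .$$

**Theorem 1.** *Assume $c<c_0$. If $m\ge2\kappa^2$, the polarized state is the only ground state, up to a phase. If $m<2\kappa^2$, then*

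$$0<E_p-E_*\le\frac{(2\kappa^2-m)^2}{4(c_0-c)},$$

*and every ground state has $\langle u_1\rangle\le(2\kappa^2-m)/(c_0-c)$.*

*Proof.* For a cell minimizer, the field equations give

$$\tfrac14\nabla^2(u_1+u_2)=\tfrac12\sum_i|\nabla\psi_i|^2+\kappa\,\mathrm{Re}(\bar\psi_2\bar D\psi_1-\bar\psi_1D\psi_2)+2Q-\sum_i\alpha_iu_i .$$

The first two terms on the right sum to at least $-\kappa^2(u_1+u_2)$. Evaluating at a maximum of $u_1+u_2$ shows that

$$u_1+u_2\le n_{\max}\equiv(\kappa^2+\max_i\alpha_i)/2g_* .$$

Put $R_0=D\psi_2-2\kappa\psi_1$ and $K=\frac12\|R_0\|^2+\frac12\|\nabla\psi_1\|^2$. Then

$$E-E_p=K+(m-2\kappa^2)\langle u_1\rangle+g_{22}\Big\|u_2-n_p+\frac{g_{12}}{g_{22}}u_1\Big\|^2-c\|u_1\|^2 . \tag{12}$$

Integrating by parts and using the Cauchy-Schwarz inequality,

$$\begin{aligned}2\kappa\|u_1\|^2&=\mathrm{Re}\langle u_1\bar\psi_1(D\psi_2-R_0)\rangle\\&\le\big\langle u_1\big[|\psi_2|(|D\psi_1|+2|\bar D\psi_1|)+|\psi_1||R_0|\big]\big\rangle\le\|u_1\|\sqrt{18\,n_{\max}K}.\end{aligned}$$

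Thus $K\ge c_0\|u_1\|^2$, and

$$E-E_p\ge(m-2\kappa^2)\langle u_1\rangle+(c_0-c)\langle u_1\rangle^2 .$$

This gives both upper bounds, and minimality for $m\ge2\kappa^2$. In that case $E=E_p$ forces $u_1=0$ and $K=0$, so $\psi_2$ is constant. For $m<2\kappa^2$ we have $E_*<E_p$, because $\partial f_0/\partial n_1=m-2\kappa^2$ at $(0,n_p)$. ∎

The transition is therefore continuous: the energy has no kink and the minority density has no jump. For the parameters $\alpha=10$, $\Delta=0.1$, $g=1$, $\gamma=0$ of Ref. [9], the boundary is $\lambda=(9+2\kappa^2)/11$. The hypothesis holds along it for $0<\kappa^2\le1.1$.

Reference [9] inferred a first-order transition from a kink in $u_1(\lambda)$. However, at a stationary point $df_0/d\lambda=2gn_1n_2$, which is continuous whenever the densities are.

### B. Boundary between plane waves and stripes

Let $S=(n_2-n_1)/n$, $\Gamma=gn/\kappa^2$ and $x_+=\max(x,0)$.

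**Theorem 2.** *Let the chemical potentials be given by Eq. (4).*

*(a) At any coupling, $\beta_c>2\sqrt\nu$ if and only if $g_{11}n_1^2\ne g_{22}n_2^2$.*

*(b) As $G\to0$ at fixed $\varepsilon$ and $\nu$, we have $\beta_c\to1+\nu$. The plane-wave phase thus ends at $2g_{12}n_1n_2=g_{11}n_1^2+g_{22}n_2^2$ in this limit. At fixed $\beta$,*

$$\inf\mathcal E=-G(1+\nu)\frac{(\theta^2-1)_+}{\theta+3}+o(G).$$

*(c) Let $g_{11}=g_{22}=g$ and $S\to0^+$, with $\kappa,g,n$ fixed and arbitrary. The plane-wave phase ends at*

$$\lambda_c=1+\Lambda_cS^2+o(S^2),\qquad \Lambda_c=\frac{2}{1+2\Gamma}.$$

*For $\lambda=1+\Lambda S^2$ with fixed $\Lambda\ge0$,*

$$E_*=f_0-\tfrac14gn^2S^2(\Lambda-\Lambda_c)_++o(S^2).$$

*Beyond the boundary in (b) and (c), stripes attain the stated energies.*

*Proof of (a).* For $\nu=1$ the two bounds of Sec. III coincide. For $\nu\neq1$, let $\ell=a+\sqrt\nu\,b$, so that $P=\ell^2+(\beta-2\sqrt\nu)ab$.

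If $\nu<1$, insert $t=\nu^{-1/2}\ell-(\nu^{-1/2}-1)a$ into the first inequality of Eq. (10). If $\nu>1$, insert $t=\ell-(\sqrt\nu-1)b$ into the second. For small fixed $\eta$, either case and Lemma 1 give

$$\|a\|^2+\|b\|^2\le C(\|\ell\|^2+R^2)$$

for cell minimizers, uniformly for $\beta$ near $2\sqrt\nu$. Hence $\mathcal E\ge0$ when $\beta-2\sqrt\nu$ is small enough.

*Proof of (b).* For $\theta<1$, write

$$P=\theta(at+\nu bt)+(1-\theta)(a^2+\nu b^2).$$

Equation (10) gives

$$\mathcal E\ge\big(\min(1,\varepsilon)-C_\eta GM\big)R^2+G(1-\theta-C\eta)\big(\|a\|^2+\nu\|b\|^2\big).$$

Choose $C\eta<1-\theta$. Since $GM\le C\sqrt G$, the right side is nonnegative for small $G$. This proves $\beta_c\to1+\nu$.

For $\theta\ge1$, consider a cell minimizer with $\mathcal E\le0$. Then $\langle T^2\rangle\le C$ and $R^2\le CG$, so $MR^2\to0$ and $\langle d\rangle=\langle w\rangle\to0$. Apply Lemma 3 with $m_0=\langle T\rangle/2$, letting first $G\to0$ and then $\eta\to0$. Equation (10) gives

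$$\langle\rho T\rangle\ge2m_0^2-o(1),\qquad \langle\sigma T\rangle\ge2m_0^2-o(1).$$

Equation (11) and the identity $T^2=d^2+4\rho\sigma$ give $\langle\rho\sigma\rangle\ge m_0^2/2-o(1)$. Now

$$\rho^2+\beta\rho\sigma+\nu\sigma^2=\rho T+\nu\sigma T+(\beta-1-\nu)\rho\sigma .$$

So $\langle P\rangle$ is at least the right side of Eq. (6), up to $o(1)$. The stripe of Sec. III attains that value.

*Proof of (c).* With $t=a+b=T-2$, Eq. (5) reads

$$\frac{4(E-f_0)}{\kappa^2n}=(1+O(S))R^2+\Gamma\|t+Sd\|^2+\frac{\Gamma\Lambda}{2}S^2(1-S^2)\big(\|t\|^2-\|d\|^2\big). \tag{13}$$

Consider a cell minimizer with $E\le f_0$. If $d=0$, then $E=f_0$, so assume $d\ne0$. Lemma 1 gives $M\le C$. Equation (13) and Lemma 2 give

$$R+\|t\|+\|\nabla t\|\le CS\|d\|,\qquad \|\nabla d\|\le C\|d\| .$$

We first show that the spectrum of $d$ concentrates on $|k|=2$. Adding Eqs. (8) and (9) gives $\|\nabla d\|^2=(4+O(S))\|d\|^2$. By Lemma 2, $\|d^>\|_{H^1}\le C_\eta S\|d\|$. For $|k|\le2+\eta$ we have $|4-k^2|\le4-k^2+10\eta$, and hence

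$$\sum_{|k|\le2+\eta}(4-k^2)^2|d_k|^2\le(C\eta+C_\eta S)\|d\|^2 .$$

Apply the Cauchy-Schwarz inequality separately to the low and high modes. Letting $S\to0$ and then $\eta\to0$, we find

$$\langle\nabla t\cdot\nabla d\rangle=4\langle td\rangle+o(S)\|d\|^2 .$$

Next subtract Eq. (9) from Eq. (8), using $a,b=(t\pm d)/2$. Terms containing both $t$ and some $R_i$ are $O(S^2)\|d\|^2$, so

$$\langle td\rangle=\tfrac12\langle\nabla t\cdot\nabla d\rangle-\tfrac12\mathrm{Re}\langle(\phi\bar R_1+\bar vR_2)Dd\rangle+O(S^2)\|d\|^2 .$$

We have $|\phi\bar R_1+\bar vR_2|^2\le(2+t)(|R_1|^2+|R_2|^2)$. We also have $|\langle t|\nabla d|^2\rangle|\le CS\|d\|^2$, since $\nabla d$ is bounded. Combining these facts,

$$|\langle td\rangle|\le\sqrt2\,R\|d\|+o(S)\|d\|^2 . \tag{14}$$

Define the bounded number $\tau=-\langle td\rangle/(S\|d\|^2)$. Then

$$R^2\ge\big(\tau^2/2-o(1)\big)S^2\|d\|^2,\qquad \|t+Sd\|^2\ge(1-\tau)^2S^2\|d\|^2 .$$

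The minimum of $\tau^2/2+\Gamma(1-\tau)^2$ is $\Gamma\Lambda_c/2$. Equation (13) therefore yields

$$E-f_0\ge\tfrac18gn^2S^2\|d\|^2\big(\Lambda_c-\Lambda-o(1)\big).$$

For $\Lambda<\Lambda_c$ and small $S$ this contradicts $E\le f_0$, so $E_*=f_0$ exactly. For $\Lambda\ge\Lambda_c$, Eq. (11) and $4\langle\rho\sigma\rangle=4-\|d\|^2+o(1)$ give $\|d\|^2\le2+o(1)$. This is the stated lower bound.

For the upper bound, take

$$z=\sqrt{2-2\tau S\cos2x}\,(\cos x,-\sin x),\qquad \tau=\frac{2\Gamma}{1+2\Gamma}.$$

The right side of Eq. (13) is then $S^2[\tau^2+2\Gamma(1-\tau)^2-\Gamma\Lambda]+O(S^3)$. This equals $\Gamma S^2(\Lambda_c-\Lambda)+O(S^3)$, as required. ∎

Part (b) proves that the two-mode criterion, of the kind used in Refs. [2, 3], is asymptotically exact among all fields.

Part (c) differs from the prediction of the standing-wave ansatz of Ref. [9]. To this order, that ansatz reduces to

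$$\phi=\sqrt2\,(1-\tau S/2)\cos x,\qquad v=-\sqrt2\,(1+\tau S/2)\sin x .$$

It produces the same $t$ as our trial state at twice the kinetic cost, and so gives $2/(1+\Gamma)$ in place of $\Lambda_c$. The missing ingredient is the third harmonic.

The estimates in (c) are locally uniform in $n$. Equation (4) gives $S\simeq\alpha\Delta/\kappa^2$ and $2gn\simeq\alpha+\kappa^2/2$, so in the variables of Ref. [9]

$$\lambda_c=1+\frac{4\alpha^2\Delta^2}{\kappa^2(2\alpha+3\kappa^2)}+o(\Delta^2).$$

At $\alpha=10$ and $\kappa=2$, the ansatz overestimates the coefficient of $\Delta^2$ by 60%.

### C. Square vortex lattice

We now examine the neighborhood of the boundary in Theorem 2(b) at strong imbalance. Fix $\kappa,g_{11},g_{22}$, and put $\varkappa=g_{11}/g_{22}$. For small $\varepsilon>0$, let $p=128\varepsilon/11$ and choose

$$\alpha_1=-\frac{q^2}{2\varepsilon},\qquad \alpha_2=-\frac{\varepsilon q^2}{2}(1-4p),\qquad g_{12}=\frac{g_{22}}{2\varepsilon}\Big(1+\frac p4+B\Big). \tag{15}$$

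We also define $B_0=39p^2/256+\varepsilon p/4+\varkappa\varepsilon^2$.

**Theorem 3.** *Suppose $\varkappa<8/11$, or equivalently $\gamma>3/19$. For all sufficiently small $\varepsilon$, and all $B$ with $|B-B_0|\le2(8/11-\varkappa)\varepsilon^2$, a square vortex-antivortex lattice has energy strictly below the infimum over all periodic fields that depend on a single Cartesian coordinate. In particular, no polarized state, plane wave or stripe of any profile is a ground state.*

*Proof.* Use Eq. (2) with $n_2=\varepsilon q^2/2g_{22}$, which here serves only as a unit of density. Then $E=\frac12\varepsilon q^2n_2\,\mathcal F$, where $\nu=\varkappa\varepsilon^2$ and

$$\mathcal F=\varepsilon^{-1}\|R_1\|^2+\|R_2\|^2+\langle U\rangle,\qquad U=\rho(T-4p)+\Big(\frac p4+B\Big)\rho\sigma+\nu\sigma^2 . \tag{16}$$

*The trial state.* Let $X=kx$, $Y=ky$ and $k^2=1+e$. Take

$$\phi=\sqrt N\,[f(X,Y)+if(Y,X)],\qquad f=\cos X+\omega\cos3X+\zeta\cos X\cos2Y,$$

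$$e=-\frac{3p}{8},\qquad \omega=-\frac p{64},\qquad \zeta=-\frac p{16},\qquad N=p+\frac{3p^2}{64}.$$

The zeros of $\phi$ form a square lattice with alternating winding numbers.

Write $c_1=\cos2X+\cos2Y$, $c_2=\cos4X+\cos4Y$ and $c_3=\cos2X\cos2Y$. Then

$$\frac\rho N=1+\omega^2+\frac{\zeta^2}2+\Big(\frac12+\omega+\zeta+\frac{\zeta^2}4\Big)c_1+\omega c_2+2\zeta c_3+\dots,$$

$$\frac{|\nabla\phi|^2}{Nk^2}=1+9\omega^2+\frac{5\zeta^2}2+\Big(-\frac12+3\omega+\zeta+\frac{3\zeta^2}4\Big)c_1-3\omega c_2-2\zeta c_3+\dots .$$

The omitted terms are $O(p^2)$ and orthogonal to $1$ and $c_1$. The identity $\langle\rho\,\mathrm{curl}\,\mathbf j\rangle=0$ from Lemma 3 gives $\langle\rho|D\phi|^2\rangle=\langle\rho|\nabla\phi|^2\rangle$. Thus, up to $O(\varepsilon^5)$,

$$\begin{aligned}\|(\nabla^2+1)\phi\|^2&=N\big[e^2+\omega^2(8+9e)^2+\tfrac12\zeta^2(4+5e)^2\big],\\ \langle\rho^2\rangle&=N^2\big[\tfrac54+\omega+\zeta+4\omega^2+2\omega\zeta+\tfrac{13}4\zeta^2\big],\\ \langle\rho|D\phi|^2\rangle&=N^2k^2\big[\tfrac34+\omega+10\omega^2+4\omega\zeta+\tfrac{13}4\zeta^2\big].\end{aligned}$$

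Also $D\phi\simeq-\sqrt p\,(\sin X+\sin Y)$, so $\langle|D\phi|^4\rangle=\frac94p^2+O(p^3)$. With $v=D\phi$, these averages give

$$\mathcal F=-4pN+2N^2+\tfrac3{16}pN(p-N)-\tfrac{87}{1024}p^4+\tfrac34Bp^2+\tfrac94\nu p^2+O(\varepsilon^5).$$

We improve on this by taking $v=D\phi+\varepsilon Z$, where $Z=D(\nabla^2+1)\phi-\rho D\phi$. Since $R_2=(\nabla^2+1)\phi-\bar DR_1$, the terms linear in $R_1$ are $2\,\mathrm{Re}\langle\bar ZR_1\rangle+O(\varepsilon^5)$. So $\mathcal F$ changes by $-\varepsilon\|Z\|^2+O(\varepsilon^5)$. To leading order,

$$p^{-3/2}\,\mathrm{Re}\,Z=\tfrac38\sin X-\tfrac18\sin3X+\tfrac14\sin X\cos2Y+(X\leftrightarrow Y),$$

$$p^{-3/2}\,\mathrm{Im}\,Z=\tfrac12(\cos X\sin2Y-\cos Y\sin2X).$$

Hence $\|Z\|^2=\frac5{16}p^3+O(p^4)$, and the lattice has

$$\mathcal F_{\rm sq}=-2p^2-\tfrac{183}{2048}p^4+\tfrac34Bp^2+\tfrac94\nu p^2-\tfrac5{16}\varepsilon p^3+O(\varepsilon^5). \tag{17}$$

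*Comparison.* The Appendix proves that every one-dimensional periodic field obeys

$$\mathcal F\ge-2p^2+\min_{0\le\xi\le1}\Omega(\xi)-C\varepsilon^5,$$

where

$$\Omega=-\Big(\frac{17}{128}-\frac{13\xi}{128}+\frac{13\xi^2}{512}\Big)p^4+\Big(1-\frac\xi2\Big)\Big(Bp^2-\frac{\varepsilon p^3}4\Big)+\Big(1+\frac\xi2\Big)\nu p^2 . \tag{18}$$

The endpoints $\xi=0$ and $\xi=1$ correspond to plane waves and stripes. The function $\Omega$ is concave, and $\Omega(1)-\Omega(0)=\frac12(B_0-B)p^2$. Therefore

$$\min\Omega=-\tfrac{194}{2048}p^4+\tfrac34Bp^2+\tfrac54\nu p^2-\tfrac3{16}\varepsilon p^3-\tfrac14|B-B_0|p^2 .$$

Subtracting Eq. (17) and inserting $p=128\varepsilon/11$, we find

$$\begin{aligned}\mathcal F-\mathcal F_{\rm sq}&\ge\Big(\frac{\varepsilon p}8-\frac{11p^2}{2048}-\nu-\frac{|B-B_0|}4\Big)p^2-C\varepsilon^5\\&\ge\frac12\Big(\frac8{11}-\varkappa\Big)\varepsilon^2p^2-C\varepsilon^5 .\end{aligned}$$

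This is positive for small $\varepsilon$. ∎

The one-dimensional infimum is a finite concave function of the coefficients in Eq. (1), and hence continuous. The conclusion therefore holds on an open set of parameters. This set lies at low density, strong imbalance and large $g_{12}$, outside the range simulated in Ref. [9].

## VI. Conclusions

We have obtained lower bounds on the energy of the imbalanced Rashba condensate that hold for all two-dimensional fields. Under the hypothesis of Theorem 1, the polarized phase ends exactly at $m=2\kappa^2$, in a continuous transition. The plane wave survives beyond the miscibility threshold whenever $g_{11}n_1^2\ne g_{22}n_2^2$. Its boundary with the stripes is given by Theorem 2 at weak coupling and at small imbalance. In the second limit the result differs from the standing-wave estimate by a factor that approaches two at strong coupling. For $g_{11}/g_{22}<8/11$, purely repulsive contact interactions produce a regime outside the three known phases.

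Three questions remain open here. On the stripe side we have determined the ground-state energy asymptotically, but have not shown that the minimizers are exactly one-dimensional. In the fourth regime we have excluded all one-dimensional states, but have not shown that the square lattice is the optimal two-dimensional one. Finally, we do not know whether this regime extends to $g_{11}=g_{22}$.

## Appendix: Lower bound for one-dimensional fields

We combine two classical devices, Hamilton-Jacobi subsolutions and averaging over the unperturbed flow. By rotational symmetry we may assume that $z=z(x)$. Regard $\phi$ and $v$ as vectors in $\mathbb R^2$, and from now on let $s=\phi\cdot v$. The operator $\mathcal L=v\cdot\partial_\phi-\phi\cdot\partial_v$ satisfies

$$\mathcal LT=0,\qquad \mathcal Ld=4s,\qquad \mathcal Ls=-d .$$

It thus rotates $(d,2s)$ inside the disc $d^2+4s^2\le T^2$.

For any smooth $W(\phi,v)$, the quantity

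$$\frac{dW}{dx}=\mathcal LW+\partial_\phi W\cdot R_1+\partial_vW\cdot R_2$$

has zero mean. Adding it to Eq. (16) and completing the squares gives

$$\mathcal F\ge\inf_zH,\qquad H=U+\mathcal LW-\frac\varepsilon4|\partial_\phi W|^2-\frac14|\partial_vW|^2 .$$

Let $\delta=T-2p$ and $y=T-4p$. We take $W=\chi(T/p)(W_1+W_2+W_3)$, where $0\le\chi\le1$ is smooth, equal to 1 on $[0,4]$, and zero beyond 8. The first two terms are

$$W_1=\frac{ys}2,\qquad W_2=-\frac{y^2s}{32}+\frac{s^3}{24}+\Big(\frac{5\delta}{64}-\frac p{16}\Big)sd .$$

The third is a polynomial of size $O(\varepsilon^4)$, chosen below. Note that

$$\rho y+\mathcal LW_1=\tfrac12Ty=-2p^2+\tfrac12\delta^2 .$$

For $T\ge4p$ we have $y\ge0$, and so $U+\mathcal L(\chi W_1)\ge(1-\chi)\rho y+\frac12\chi Ty\ge0$. The remaining terms of $H$ are $O(\varepsilon^3)$. Hence $H\ge-C\varepsilon^3$, which exceeds the claimed bound for small $\varepsilon$.

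For $T\le4p$, all of $T,d,s$ are $O(\varepsilon)$, and

$$H=-2p^2+\tfrac12\delta^2+H_3+H_4+O(\varepsilon^5).$$

Using $|\partial_vW_1|^2=y^2\rho/4+ys^2+s^2\sigma$, the third-order term is

$$H_3=\frac p4\rho\sigma-\frac14|\partial_vW_1|^2+\mathcal LW_2=\delta\Big[\frac{T(6p-\delta)}{32}-\frac{5d^2+4s^2}{64}\Big].$$

Thus $H_3=\delta h+O(\varepsilon\delta^2)$, with $h=3p^2/8-(5d^2+4s^2)/64$. The fourth-order term is

$$H_4=B\rho\sigma+\nu\sigma^2-\frac\varepsilon4|\partial_\phi W_1|^2-\frac12\partial_vW_1\cdot\partial_vW_2+\mathcal LW_3 .$$

A polynomial in $T,d,s$ differs from its average over the rotation of $(d,2s)$ by $\mathcal L$ applied to another polynomial. We can therefore choose $W_3$ so that $H_4-h^2/2$ equals its own average.

At $T=2p$, write $d=2p\sqrt\xi\cos\vartheta$ and $s=p\sqrt\xi\sin\vartheta$, with $0\le\xi\le1$. There,

$$\partial_vW_1=-p\phi+sv,\qquad \partial_\phi W_1=-pv+s\phi,$$

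$$\partial_vW_2=\Big(\frac{s^2}8-\frac{p^2}8-\frac{pd}{16}\Big)\phi+\Big(\frac{3ps}8+\frac{5sd}{32}\Big)v .$$

The averages over $\vartheta$ are as follows.

| Quantity | Average |
|---|---|
| $\rho\sigma$ | $p^2(1-\xi/2)$ |
| $\sigma^2$ | $p^2(1+\xi/2)$ |
| $\lvert\partial_\phi W_1\rvert^2$ | $p^3(1-\xi/2)$ |
| $\partial_vW_1\cdot\partial_vW_2$ | $p^4(1/8-\xi/16+\xi^2/128)$ |
| $h^2$ | $p^4(9/64-9\xi/64+11\xi^2/256)$ |

They combine to give $H_4-h^2/2=\Omega(\xi)$, with $\Omega$ as in Eq. (18). For general $T\le4p$, set $\xi=(d^2+4s^2)/T^2$, with any value at $T=0$. The same equality then holds up to $O(\varepsilon^3|\delta|)$. Consequently,

$$H\ge-2p^2+\Omega(\xi)+\tfrac12(\delta+h)^2-C\big(\varepsilon\delta^2+\varepsilon^3|\delta|+\varepsilon^5\big).$$

Since $h=O(\varepsilon^2)$, the last two terms together are at least $-C'\varepsilon^5$. This proves the bound used in Theorem 3. ∎
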